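# A short proof of the exact Duke–Erdős theorem for a one-point core

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kupavskii and Noskov determined, for odd $s$, $k\ge5$ and large $n$, the largest families of $k$-subsets of $[n]$ containing no sunflower with $s$ petals and a one-point core. We give a short counting proof that uses no delta-system lemma, eigenvalues or shadow inequalities. It gives a threshold for $n$ that is polynomial in $s$ and $k$, and one further paragraph settles $k=4$. A separate section applies the method to larger cores.

## 1. Introduction

A *sunflower with $s$ petals and core $C$* consists of $s$ distinct sets whose pairwise intersections all equal $C$. Duke and Erdős [6] asked for the largest family $\mathcal F\subseteq\binom{[n]}k$ containing no such sunflower with a core of prescribed size. Fix $s$, and call the sunflower a *star* if $|C|=1$. For disjoint $s$-sets $V_1,V_2\subseteq[n]$, put
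$$
\mathcal E(V_1,V_2)=\Big\{F\in\tbinom{[n]}k:\ |F\cap(V_1\cup V_2)|\ge2,\ |F\cap V_1|\ne1,\ |F\cap V_2|\neq1\Big\}.
$$

**Theorem 1.** *Let $s\ge3$ be odd, $k\ge4$ and $n\ge n_0(s,k)$. The largest star-free families in $\binom{[n]}k$ are exactly the families $\mathcal E(V_1,V_2)$. For $k\ge5$ one can take $n_0=257s^{12}k^{52}$.*

**Previous results.** Chung and Frankl [4] solved the case $k=3$. Frankl and Füredi [8] found the asymptotic answer for $k\ge5$. For $k=4$, Bucić, Draganić, Sudakov and Tran [3] found the order of magnitude in both $n$ and $s$.

For $k\ge5$ and an unspecified $n_0$, Theorem 1 is the main theorem of Kupavskii and Noskov [12, Theorem 1.1]. Their proof uses the delta-system lemma of [8], the spectral gap of the Johnson graph, the Kruskal–Katona theorem and an induction over layers. Hou and Wang [11] recently gave another proof, also for $k\ge5$. It rests on Füredi's homogeneous subfamily lemma [10], the analysis of intersection patterns in [8], and a stability argument.

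**What is new.** Section 2 is a complete proof of the Kupavskii–Noskov theorem. Two observations replace the machinery above.

1. In each member of the family we draw one arrow out of every point. Inspecting paths with three arrows gives the structure previously obtained from delta-systems.
2. We attach a graph with at most $s(s-1)$ edges to each *point*, whereas [12] attaches one to each $(k-2)$-set. One double count shows that all but boundedly many of these graphs coincide. This leaves only boundedly many unwanted members, so no higher-order approximation is needed.

The only result quoted in Section 2 is the Tutte–Berge formula, which we use to reprove a classical fact about graphs.

Section 3 proves the polynomial threshold and the case $k=4$. To my knowledge both are new. Section 4, which is not needed for Theorem 1, reproves the stability and structure theorems of [12] for larger cores, with a wider range of $k$ when the core has at least two points.

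## 2. The proof for $k\ge5$

Put $m=s(s-1)$, and let $\mathcal F\subseteq\binom{[n]}k$ be a largest star-free family. Implied constants depend only on $s$ and $k$. We identify a graph with its edge set.

### Preliminaries

The family $\mathcal E(V_1,V_2)$ is star-free. Indeed, a star with core in $V_i$ would need $s$ further points of $V_i$. A star with core outside $V_1\cup V_2$ would give $s$ disjoint pairs, each inside $V_1$ or $V_2$, but each $V_i$ holds only $(s-1)/2$ disjoint pairs. Hence
$$
|\mathcal F|\ \ge\ |\mathcal E(V_1,V_2)|\ \ge\ m\binom{n-2s}{k-2}=\big(m-O(1/n)\big)\binom n{k-2}.\tag{1}
$$

The first lemma goes back to Abbott, Hanson and Sauer [1].

**Lemma 2.** *A graph with maximum degree at most $s-1$ and matching number $\nu$ has at most $s\nu$ edges. If $\nu\le s-1$ and it has $m$ edges, then these edges form two disjoint cliques of order $s$.*

*Proof.* By the Tutte–Berge formula [2], there is a vertex set $W$ with $\nu=|W|+\sum_i\lfloor n_i/2\rfloor$, where the $n_i$ are the orders of the components left after deleting $W$. At most $(s-1)|W|$ edges meet $W$. The $i$th component has at most
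$$\tfrac12n_i\min(n_i-1,s-1)\le s\lfloor n_i/2\rfloor$$
edges, and this inequality is strict unless $n_i\in\{1,s\}$. Summing gives the bound. Equality forces $W=\varnothing$ and every component to be a point or an $s$-clique. ∎

Call $A\subseteq[n]$ *light* if some set of at most $sk$ points, disjoint from $A$, meets every member of $\mathcal F$ containing $A$. Fix one such set $Z(A)$ for each light $A$. Call all other sets *heavy*. Every member of $\mathcal F$ is heavy, and every heavy set lies in a member. The next lemma is the standard greedy argument for sunflower cores (cf. [5]).

**Lemma 3.** *There are no heavy sets $A_1,\dots,A_s$, distinct or not, whose pairwise intersections all equal the same singleton.*

*Proof.* For $i=1,\dots,s$ in turn, replace $A_i$ by a member of $\mathcal F$ that contains $A_i$ and avoids the fewer than $sk$ points of $\bigcup_{j\ne i}A_j\setminus A_i$. No pairwise intersection changes, so we end with a star. ∎

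In particular, every singleton is light, and the graph $G$ of heavy pairs has maximum degree at most $s-1$. Moreover, for each point $x$ the graph
$$G_x=\{e\in G:\ x\notin e,\ e\cup\{x\}\text{ is heavy}\}$$
has matching number at most $s-1$. So $|G_x|\le m$ by Lemma 2.

### Step 1. Almost every member has a centre

Call a pair $e\subset F$ a *centre* of $F$ if $e\in G_x$ for all $x\in F\setminus e$.

**Lemma 4.** *All but at most $(sk^4)^3\binom n{k-3}$ members of $\mathcal F$ have a centre.*

*Proof.* Call $F\in\mathcal F$ *cheap* if it can be built from $k-3$ of its points in three steps, each of which adds a point of $Z(A)$ for some light set $A$ of at most three points already present. Each step has at most $k^3\cdot sk$ outcomes, so at most $(sk^4)^3\binom n{k-3}$ members are cheap. We show that any other member $F$ has a centre.

For each $x\in F$ choose $f(x)\in F\cap Z(\{x\})$, and draw the arrow $x\to f(x)$. Note that $f(x)\ne x$. *No three arrows form a union of vertex-disjoint directed paths.* Otherwise we could delete their three heads and restore them along the paths, and $F$ would be cheap.

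If $f(f(x))=x$ for all $x$, then $F$ splits into 2-cycles. Since $k\ge5$, this gives three disjoint arrows, which is impossible. So there is a path $x\to a\to b$ on three distinct points.

Every other point $y\in F$ has $f(y)\in\{a,b\}$, since otherwise its arrow would extend this path or be disjoint from it. Also $f(b)=a$. Indeed, if $f(b)\notin\{x,a\}$ then the path extends, and if $f(b)=x$ then any $y\in F\setminus\{x,a,b\}$ starts a path with three arrows. Thus, with $e=\{a,b\}$,
$$\{f(y),f(f(y))\}=e\qquad\text{for all }y\in F\setminus e.$$

Suppose that some $A$ with $e\subseteq A\subseteq F$ and $|A|\le3$ is light. Take $v\in F\cap Z(A)$ and $y\in F\setminus\{a,b,v\}$. Starting from $F\setminus\{a,b,v\}$, we can add $f(y)$, then $f(f(y))$, then $v$. So $F$ is cheap, a contradiction. Hence all these sets $A$ are heavy, which says that $e$ is a centre. ∎

### Step 2. Almost all the graphs $G_x$ coincide

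Let $n_e$ be the number of points $x$ with $e\in G_x$. The number of members with centre $e$ is at most
$$\binom{n_e}{k-2}\le\Big(\frac{n_e}n\Big)^2\binom n{k-2}.$$
So (1) and Lemma 4 give
$$
\sum_{x,y\in[n]}|G_x\cap G_y|=\sum_e n_e^2\ \ge\ mn^2-O(n).\tag{2}
$$
By averaging, some point $x$ satisfies
$$\sum_{y\in[n]}\big(m-|G_x\cap G_y|\big)=O(1).$$
Each term is a nonnegative integer, and it vanishes only if $G_y=G_x$ and $|G_x|=m$. Hence the set $B=\{y:G_y\ne G_x\}$ has size $O(1)$, and $|G_x|=m$ for large $n$. By Lemma 2, $G_x$ consists of two cliques on disjoint $s$-sets $V_1,V_2$. Put $V=V_1\cup V_2$ and $\mathcal E=\mathcal E(V_1,V_2)$.

### Step 3. Conclusion

Suppose that there is a member $F\in\mathcal F\setminus\mathcal E$. We use the same two obstructions as [12, Section 6].

If $F\cap V_i=\{v\}$, then $F$ and the $s-1$ heavy pairs $\{v,u\}$ with $u\in V_i\setminus\{v\}$ contradict Lemma 3. Hence $F\cap V=\varnothing$.

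Take disjoint edges $e_1,\dots,e_{s-1}$ of $G_x$. For each $y\in F$, Lemma 3 applied to $F$ and the triples $e_i\cup\{y\}$ shows that one of these triples is light. In particular $y\in B$. So every member of $\mathcal F\setminus\mathcal E$ lies inside $B$, and
$$|\mathcal F\setminus\mathcal E|\le\binom{|B|}k=O(1).\tag{3}$$

Now let $A=e_i\cup\{y\}$ be one such light triple. Adding to $A$ any $k-3$ points outside $V\cup\{y\}\cup Z(A)$ gives a set in $\mathcal E\setminus\mathcal F$. Hence
$$|\mathcal E\setminus\mathcal F|\ge\binom{n-2s-1-sk}{k-3}.\tag{4}$$
For large $n$, (3) and (4) give $|\mathcal F|<|\mathcal E|$, a contradiction. Therefore $\mathcal F\subseteq\mathcal E$, and $\mathcal F=\mathcal E$ by maximality. ∎

This completes the proof of the Kupavskii–Noskov theorem.

## 3. The remaining assertions of Theorem 1

**The threshold for $k\ge5$.** Put $c=(sk^4)^3$ and $b=4kc=4s^3k^{13}$. We have $\binom{n-2s}{k-2}\ge\binom n{k-2}-2s\binom n{k-3}$. So for $n\ge2k$ the error term in (2) is at most
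$$(c+2sm)\,\frac{k-2}{n-k+3}\,n^2\le bn.$$
Thus Step 2 works for $n>b$ and gives $|B|\le b$. If $N=n-2s-1-sk\ge b^4$, then
$$\binom N{k-3}\ge\frac Nb\binom b{k-3}\ge b^3\binom b{k-3}>\binom bk,$$
so Step 3 works too. Hence $n\ge257s^{12}k^{52}$ suffices.

**The case $k=4$.** We used $k\ge5$ only to exclude that $f$ splits $F$ into 2-cycles. Suppose that $k=4$ and a member $F$ that is not cheap splits into 2-cycles $\{a,a'\}$ and $\{b,b'\}$. Then both pairs are heavy. For if, say, $\{a,a'\}$ were light and $b\in Z(\{a,a'\})$, we could build $F$ from $a$ by adding $a',b,b'$.

So there are at most $g^2/2$ such members, where $g=|G|\le sn/2$. It suffices to show that $g=O(1)$, for then Steps 2 and 3 apply unchanged. Allowing for these members, the count in Step 2 gives
$$\sum_{x,y}|G_x\cap G_y|\ge mn^2-g^2-O(n).$$

Let $d(x)$ be the degree of $x$ in $G$. By Lemma 3, the edges of $G_x$ that contain no $G$-neighbour of $x$ have matching number at most $s-1-d(x)$. By Lemma 2 there are at most $m-sd(x)$ of them. Also, there are at most $n\cdot m\cdot2s$ triples $(y,e,x)$ such that $e\in G_y$ and $e$ contains a $G$-neighbour of $x$. Therefore
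$$\sum_{x,y}|G_x\cap G_y|\le n\sum_x\big(m-sd(x)\big)+O(n)=mn^2-2sng+O(n).$$
The two bounds give $g(2sn-g)=O(n)$, so $g=O(1)$. ∎

## 4. Larger cores

Now let $s,t\ge2$ be arbitrary. Call a family *free* if it has no sunflower with $s$ petals and core of size $t-1$. Let $\phi=\phi(s,t)$ be the largest size of a family of $t$-sets with no sunflower with $s$ petals.

Say that sets $S_1,\dots,S_s$, distinct or not, *clash* if their pairwise intersections all equal one set of size less than $t$. A family is *admissible* if no $s$ of its members, with repetition allowed, clash. Thus $\phi$ is the largest size of an admissible family of $t$-sets. If $\mathcal S\subseteq2^V$ is admissible, then
$$J_V(\mathcal S)=\Big\{F\in\tbinom{[n]}k:F\cap V\in\mathcal S\Big\}$$
is free.

**Theorem 5.** *Let $k\ge2t+1$, let $n$ be large, and let $\mathcal F\subseteq\binom{[n]}k$ be free.*

*(a) If $|\mathcal F|\ge(\phi-\eta)\binom n{k-t}$ with $\eta\ge0$, then there is an admissible family $\mathcal T$ of $t$-sets such that all but $(2t\phi^2\eta+O(1/n))\binom n{k-t}$ members of $\mathcal F$ contain a member of $\mathcal T$.*

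*(b) If $\mathcal F$ is a largest free family and $k\ge t^2$, then there is an admissible family $\mathcal T$ of $\phi$ sets of size $t$, with union $V$, such that $\{F\in\mathcal F:|F\cap V|\le t\}=J_V(\mathcal T)$.*

*(c) If in (b) also $k\ge t\phi+t$, then $\mathcal F=J_V(\mathcal S)$ for an admissible $\mathcal S\subseteq2^V$ whose $t$-sets are those of $\mathcal T$.*

These statements correspond to Theorems 1.3, 1.4 and 2.1 of [12]. There, (b) requires $k\ge2t(t-1)$ and (c) requires $k\ge(t\phi+t)(t-1)$. In (c), $\mathcal S$ must maximise $|J_V(\mathcal S)|$ among finitely many candidates up to isomorphism. For large $n$, this is what the lexicographic condition in [12] expresses.

### Three tools

Put $\gamma=t/(t-1)$.

**Shadows.** Let $r\ge t$. If a family of $r$-subsets of an $N$-set has density $\alpha$, and the $(t-1)$-subsets of its members have density $p$, then
$$\alpha\le p^{r/(t-1)}\le p^\gamma.\tag{5}$$
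Indeed, Lovász's form of the Kruskal–Katona theorem [13, Exercise 13.31] says that $\binom xr$ sets of size $r$, with $x\ge r$ real, contain at least $\binom x{t-1}$ sets of size $t-1$. This gives (5) because $(x-i)/(N-i)$ is nonincreasing in $i$.

**Rounding.** Let $M\ge0$ be an integer and $1\ge p_1\ge p_2\ge\dots\ge0$. If $\sum p_i\le M$ and $\sum p_i^\gamma\ge M-\varepsilon$, then
$$\sum_{i>M}p_i\ \le\ \sum_{i\le M}(1-p_i)\ \le\ t(M+1)\varepsilon.\tag{6}$$
The first inequality is immediate. For $i>M$ we have $p_i\le1-\frac1{M+1}$, so Bernoulli's inequality gives $p_i\le(t-1)(M+1)(p_i-p_i^\gamma)$. Hence $\sum_{i>M}p_i\le(t-1)(M+1)\varepsilon$. Together with $\sum p_i\ge M-\varepsilon$, this gives the second.

**The Frankl–Katona lemma [9].** *If $D_1,\dots,D_h\subseteq Q$, distinct or not, and for each $j\ge1$ no $j$ of them have exactly $j-1$ common points, then $h\le|Q|$.*

To prove it, induct on $h$. Each $D_i$ is nonempty. Suppose $x\in D_i$ lies in $d(x)$ of the sets. The $d(x)-1$ sets $(D_i\cap D_l)\setminus\{x\}$ with $l\ne i$ and $x\in D_l$ satisfy the hypothesis inside $D_i\setminus\{x\}$. So $d(x)\le|D_i|$, and
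$$h=\sum_i\sum_{x\in D_i}\frac1{|D_i|}\le\sum_i\sum_{x\in D_i}\frac1{d(x)}\le|Q|.$$

### Centres and the proof of (a)

Define light and heavy sets as before. Lemma 3 holds, with the same proof, with a $(t-1)$-set in place of the singleton. In particular, all $(t-1)$-sets are light.

The next lemma is a form of a lemma in [8]. Its proof follows the rank argument of [7], with direct counting in place of homogeneous subfamilies.

**Lemma 6.** *All but $O(n^{k-t-1})$ members $F\in\mathcal F$ have a centre, meaning a $t$-set $T\subset F$ such that every set between $T$ and $F$ is heavy.*

*Proof.* Call $F$ cheap if it can be built from $k-t-1$ of its points by repeatedly adding a point of $Z(A)$ for a light set $A$ already present. There are $O(n^{k-t-1})$ cheap members. Let $F$ be any other member.

Call $H\subseteq F$ *closed* if $F\cap Z(A)\subseteq H$ for every light $A\subseteq H$. Intersections of closed sets are closed. Closed sets are heavy, so none has size $t-1$.

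Let $D\subseteq F$ be a minimal set lying in no closed set other than $F$. Then $F$ can be built from $D$, so $|D|\ge k-t>t$. Put $T=F\setminus D$, so that $|T|\le t$. By minimality, for each $x\in D$ there is a closed set $H_x=(D\setminus\{x\})\cup T_x$ with $T_x\subseteq T$.

Fix $x\in D$. Choose $I\subseteq D$ with $x\in I$ and $|I|=|D|-t$, and put $Q=\bigcap_{y\in I}T_y$. For any $j$-set $I'\subseteq D\setminus I$ with $j\ge1$,
$$t-1\ne\Big|\bigcap_{y\in I\cup I'}H_y\Big|=t-j+\Big|\bigcap_{y\in I'}(T_y\cap Q)\Big|.$$
So the Frankl–Katona lemma applies to the $t$ sets $T_y\cap Q$ with $y\in D\setminus I$. It gives $t\le|Q|\le|T_x|\le|T|\le t$. Thus $|T|=t$, and $H_x=F\setminus\{x\}$ for every $x\in D$. Taking intersections shows that every set between $T$ and $F$ is closed, hence heavy. ∎

Say that a $(t-1)$-set $X$ *supports* a set $S$ if $X\cap S=\varnothing$ and $S\cup Y$ is heavy for all $Y\subseteq X$. The sets supported by a given $X$ form an admissible family, since adding a suitable $Y\subseteq X$ to each set of a clash would contradict Lemma 3.

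*Proof of (a).* For a $t$-set $T$, let $p_T$ be the proportion of $(t-1)$-sets that support it. Then $\sum p_T\le\phi$. By (5), at most $p_T^\gamma\binom n{k-t}$ members have centre $T$. So Lemma 6 gives $\sum p_T^\gamma\ge\phi-\varepsilon$ with $\varepsilon=\eta+O(1/n)$.

Let $\mathcal T$ consist of $\phi$ sets with the largest values $p_T$. By (6), at most $2t\phi\varepsilon\binom n{k-t}$ members have a centre outside $\mathcal T$. If $2t\phi\varepsilon<1$, then (6) also shows that some $X$ supports all of $\mathcal T$. So $\mathcal T$ is admissible, and we are done. If $2t\phi\varepsilon\ge1$, the empty family serves instead, because $|\mathcal F|\le(\phi+O(1/n))\binom n{k-t}$. ∎

### Proof of (b) and (c)

A largest free family has at least $\phi\binom{n-t\phi}{k-t}$ members. So the proof of (a) applies with $\eta=O(1/n)$ and gives an admissible $\mathcal T$ with $|\mathcal T|=\phi$. Put $V=\bigcup\mathcal T$, $U=[n]\setminus V$ and $J=J_V$. For $S\subseteq V$ with $|S|\le k-t$, put
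$$\mathcal F_S=\{F\cap U:F\in\mathcal F,\ F\cap V=S\}.$$
Let $\alpha_S$ be the density of $\mathcal F_S$ in $\binom U{k-|S|}$, and let $\beta_S$ be the proportion of $(t-1)$-subsets of $U$ that do not support $S$. All but $O(n^{k-t-1})$ members have $F\cap V\in\mathcal T$, so $\alpha_T=1-O(1/n)$ for each $T\in\mathcal T$. We claim that
$$\beta_S=O(1-\alpha_S),\qquad \alpha_S\le(1-\beta_S)^\gamma+O(1/n).\tag{7}$$

Call $Y\subseteq U$ *bad* if $|Y|<t$ and $S\cup Y$ is light. Among the $(k-|S|)$-subsets of $U$ containing a given bad $Y$, only a proportion $O(1/n)$ meet $Z(S\cup Y)$, and only these can lie in $\mathcal F_S$. By double counting, the bad sets of each size have density at most $2(1-\alpha_S)$, which gives the first estimate. It also follows that the members of $\mathcal F_S$ containing a bad set have density $O(1/n)$. Applying (5) to the other members gives the second estimate.

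For $t\le j\le k-t$ we construct admissible families $\mathcal S_j\subseteq2^V$, consisting of $\mathcal T$ and some sets of sizes $t+1,\dots,j$, with two properties.

- **(P1)** $\alpha_S=1-O(1/n)$ for every $S\in\mathcal S_j$.
- **(P2)** Every $S\subseteq V$ with $|S|\le j$ and $S\notin\mathcal S_j$ clashes with $s-1$ members of $\mathcal S_j$, each of size at most $\max(t,|S|)$.

Start with $\mathcal S_t=\mathcal T$. Here (P2) follows by padding $S$ to a $t$-set with points of $U$ and using $|\mathcal T|=\phi$.

**A consequence of (P1) and (P2).** Put $L_j=|J(\mathcal S_j)\setminus\mathcal F|$. Let $S$ clash with $S_1,\dots,S_{s-1}$ as in (P2), and put $\beta=\sum_i\beta_{S_i}$ and $u=\max(t,|S|)$. By (7) and (P1), $\beta=O(1/n)$ and $\beta n^{k-u}=O(L_j)$.

No $(t-1)$-subset $X$ of a set $D\in\mathcal F_S$ supports all the $S_i$. Otherwise $S\cup D$ and the sets $S_i\cup Y$, for a suitable $Y\subseteq X$, would contradict Lemma 3. So (5) gives
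$$|\mathcal F_S|\le\beta^{1+\lambda}n^{k-|S|}=O\big(n^{u-|S|-\lambda}L_j\big),\qquad\text{where }\lambda=\frac{k-|S|}{t-1}-1>0.\tag{8}$$
The exponent $u-|S|-\lambda$ is negative. This is clear if $|S|\ge t$, and follows from $k\ge t^2$ if $|S|<t$. Summing over $S$, we get for large $n$
$$|\{F\in\mathcal F:|F\cap V|\le j\}|\le|J(\mathcal S_j)|-L_j/2.\tag{9}$$

**The step from $j$ to $j+1\le k-t$.** Let $M$ be the largest number of $(j+1)$-subsets of $V$ that can be added to $\mathcal S_j$ while keeping it admissible. Then $|\mathcal F|\ge|J(\mathcal S_j)|+M\binom{|U|}{k-j-1}$. Only $O(n^{k-j-2})$ members have more than $j+1$ points in $V$, so (9) gives
$$\sum_{|S|=j+1}\alpha_S\ge M-O(1/n).\tag{10}$$

For $|S|=j+1$, let $p_S$ be the proportion of $(t-1)$-subsets of $U$ that support every set in $\mathcal S_j\cup\{S\}$. Then $\sum p_S\le M$. By (7) and (P1), $\alpha_S\le p_S^\gamma+O(1/n)$. So (6) and (10) show that $M$ of these sets have $p_S=1-O(1/n)$, while the others have $\alpha_S=O(1/n)$.

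Add these $M$ sets to $\mathcal S_j$ to form $\mathcal S_{j+1}$. A single $X$ supports all of $\mathcal S_{j+1}$, so this family is admissible. Property (P1) follows from (10), and (P2) from the maximality of $M$.

**Part (c).** Take $j=|V|\le t\phi\le k-t$. Then (9) reads $|\mathcal F|\le|J(\mathcal S_j)|-L_j/2$. Since $\mathcal F$ is largest, $L_j=0$ and $\mathcal F=J(\mathcal S_j)$.

**Part (b).** Take $j=2t-1$, which is allowed because $\max(2t+1,t^2)\ge3t-1$. By (9) and maximality, $L_j=O(n^{k-2t})$. A light set $T\cup Y$ with $T\in\mathcal T$, $Y\subseteq U$ and $|Y|<t$ would force $L_j=\Omega(n^{k-2t+1})$. So all these sets are heavy, and $\beta_T=0$ for $T\in\mathcal T$. By (8), $\mathcal F_S$ is empty whenever $|S|\le t$ and $S\notin\mathcal T$.

Finally, suppose that $\mathcal F\cup J(\mathcal T)$ contains a forbidden sunflower with core $C$. Replacing each of its members $F\in J(\mathcal T)$ by the heavy set $(F\cap V)\cup C$ contradicts Lemma 3. So $\mathcal F\cup J(\mathcal T)$ is free, and $J(\mathcal T)\subseteq\mathcal F$ by maximality. ∎
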